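\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\begin{frontmatter}

\title{How tightly does high-$p_\perp$ theory constrain $\eta/s$?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The specific shear viscosity of QCD matter is often estimated from the jet quenching parameter through $\eta/s\approx1.25\,T^3/\hat q$, a relation with no controlled error. We replace it by upper and lower bounds in the kinetic theory of massless partons. The bounds need no small-angle approximation and hold for arbitrary rates of collinear radiation. The lower bound is optimal and covers quantum statistics, while the upper bound assumes Boltzmann statistics. For one classical species with energy-independent $\hat q$, the exact range of $(\eta/s)\,\hat q/T^3$ is $[48/35,\,2]$. In general, $\hat q$ at one jet energy $E$ fixes $\eta/s$ only up to a factor of order $(E/T)^2$. The full collision kernel does better. That of the DREENA formalism, applied to thermal partons, fixes $\eta/s$ within a factor of two, at values above those previously inferred from it.
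\end{abstract}

\begin{highlights}
\item Two-sided bounds relate $\eta/s$ to transverse momentum broadening, for any scattering angles and any collinear splitting rates.
\item A single value of $\hat q$ gives an optimal lower bound on $\eta/s$, but not an estimate of it.
\item At $T=0.3$ GeV the DREENA kernel gives $0.55\le\eta/s\le1.08$, compared with $0.20$--$0.24$ from the usual relation.
\end{highlights}

\end{frontmatter}

\section{Introduction}

The quark-gluon plasma (QGP) formed at RHIC and the LHC flows with a small specific shear viscosity $\eta/s$. Low-$p_\perp$ data determine this ratio near $T_c$ and leave it largely open above about $1.5\,T_c$~\cite{Bernhard,Auvinen}. Fast partons cross the hot early stage, which makes them a natural second source of information. A recent joint calibration to both sectors narrows the bulk parameters, but takes $\eta/s$ to be constant~\cite{Joint}. The temperature dependence has instead been inferred from the jet quenching parameter $\hat q$, through the relation of Majumder, M\"uller and Wang~\cite{MMW},
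\begin{equation}
\eta/s\approx1.25\,T^3/\hat q. \label{mmw}
\end{equation}
Karmakar \textit{et al.}~\cite{Source,Karmakar} evaluated $\hat q$ from the collision kernel of the DREENA energy loss formalism, for jets of 3--10 GeV. Equation~\eqref{mmw} then gave them a narrow band for $\eta/s(T)$, in agreement with the Bayesian analyses.

That band makes no allowance for the error of Eq.~\eqref{mmw}, whose coefficient rests on mean-free-path and small-angle estimates. M\"uller~\cite{Muller}, using the viscosity of Ref.~\cite{GMT}, found that the coefficient changes only moderately at next-to-leading order. His result concerns the perturbative kernel with one choice of cutoff. For general cross sections there are first-order Chapman--Enskog formulas~\cite{OL}, but these are one-sided and omit radiation. Upper bounds are known in terms of the slowest relaxation time~\cite{Gavassino}, which jets do not measure. We know of no earlier result that bounds $\eta/s$ from both sides in terms of the jet collision kernel.

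In this study, we prove such bounds and apply them to the DREENA kernel. We use the variational formulation of Arnold, Moore and Yaffe~\cite{AMY}. Complementary bounds on transport coefficients have a long history~\cite{JSW}, and the dual inequality below is a form of Thomson's principle~\cite{DS}. Linear and quadratic departures from equilibrium, and their connection with energy loss, were studied by Dusling, Moore and Teaney~\cite{DMT}. The new steps are an exact finite-angle inequality for the linear trial function, and an explicit dual trial function whose cost stays finite for screened interactions.

\section{Formalism}

We consider massless partons of species $a$ and degeneracy $\nu_a$, at zero chemical potential. We set $T=1$ except in the final statements. With $f_a$ the equilibrium distribution, let
\[
g_a=f_a(1\pm f_a),\qquad \rho_a=\nu_a\int_{\mathbf p}g_a,\qquad \rho=\sum_a\rho_a,\qquad \int_{\mathbf p}=\int\frac{d^3p}{(2\pi)^3}.
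\]
For Boltzmann statistics, $g_a=f_a=e^{-p}$, $\rho$ is the number density, and $s=4\rho$.

The viscosity of the linearized Boltzmann equation is~\cite{AMY}
\begin{equation}
\eta=\frac1{10}\sup_\phi\big\{2S[\phi]-\mathcal C_2[\phi]-\mathcal C_{\rm col}[\phi]\big\},\qquad
S[\phi]=\sum_a\nu_a\int_{\mathbf p}g_a\,\frac{p^{\langle i}p^{j\rangle}}{p}\,\phi_a^{ij}. \label{var}
\end{equation}
Angular brackets on indices denote the symmetric traceless part. The trial functions are $\phi_a^{ij}=\chi_a(p)\,\hat p^{\langle i}\hat p^{j\rangle}$, with $\chi_a$ polynomially bounded. Binary collisions contribute
\begin{equation}
\mathcal C_2[\phi]=\frac14\sum_{abcd}\nu_a\nu_b\int_{\mathbf p,\mathbf k}\frac{\hat s}{2pk}\int d\sigma_{ab\to cd}\;W\,|\Delta\phi|^2. \label{C2}
\end{equation}
Here $\Delta\phi=\phi_a(\mathbf p)+\phi_b(\mathbf k)-\phi_c(\mathbf p')-\phi_d(\mathbf k')$ and $W=f_af_b(1\pm f_c)(1\pm f_d)$, and each final state is counted once. The cross sections obey detailed balance. They are otherwise arbitrary functions of the Mandelstam variable $\hat s$ and the center-of-mass angle $\theta$, and may depend on $T$ through screening masses.

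The collinear term $\mathcal C_{\rm col}$ is the integral of a nonnegative $1\leftrightarrow2$ rate times $[\chi_a(p+k)-\chi_b(p)-\chi_c(k)]^2$. We leave this rate arbitrary. By \emph{instantaneous splitting} we mean the limiting case in which only $\chi_a={\rm const}\times p$ is allowed, with one constant for all species.

Momentum broadening enters through
\begin{equation}
M_{ab}(\hat s)=\sum_{cd}\int d\sigma_{ab\to cd}\;q_\perp^2,\qquad q_\perp^2=\frac{\hat s}{4}\sin^2\theta .
\end{equation}
Thus $Q_a(\hat s)=\sum_b\rho_bM_{ab}(\hat s)$ is the quenching parameter of species $a$ at fixed collision energy. When energy dependence is neglected, it is the usual $\hat q_a$~\cite{Muller}.

For a colliding pair we write
\[
\omega=p+k,\qquad \mathbf P=\mathbf p+\mathbf k,\qquad v=|\mathbf P|/\omega,\qquad y=\gamma^{-2}=1-v^2,
\]
and $z=(1-\hat{\mathbf p}\cdot\hat{\mathbf k})/2$. Then $\hat s=4pkz=\omega^2y$. Let $\mathbf n$ be the direction of $\mathbf p$ in the center-of-mass frame, with components $\mathbf n_\perp$ and $n_\parallel$ relative to $\mathbf P$. Boosting back gives
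\begin{equation}
p,k=\frac\omega2(1\pm vn_\parallel),\qquad \mathbf p-\mathbf k=\sqrt{\hat s}\,(\mathbf n_\perp,\gamma n_\parallel). \label{boost}
\end{equation}

\medskip
In the first approach, we bound $\eta$ from below with the trial function that radiation cannot relax. Let $\langle\cdot\rangle_1$ be the average in which $p$, $k$ and $z\in[0,1]$ are independent, with densities proportional to $p^2g_a(p)$, $k^2g_b(k)$ and $z^2(1+z)$.

\begin{theorem}\label{low}
For Bose, Fermi or Boltzmann statistics, any cross sections and any collinear rates,
\begin{equation}
\frac\eta s\ge\frac{12}{35}\,\frac s\rho\,\frac{T^3}{Q_*},\qquad Q_*=\frac1\rho\sum_{ab}\rho_a\rho_b\,\langle M_{ab}\rangle_1 . \label{lower}
\end{equation}
For any given $M_{ab}(\hat s)$, equality is approached by forward elastic scattering with instantaneous splitting.
\end{theorem}

\begin{proof}
Take $\chi_a=p$. Then $\mathcal C_{\rm col}=0$ and $S=2s$. Optimizing the normalization in Eq.~\eqref{var} gives
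\begin{equation}
\eta\ge\frac{2s^2}{5\,\mathcal C_2}, \label{trial}
\end{equation}
with equality for instantaneous splitting. To evaluate $\Delta\phi$, we use the identity
\[
p\,\hat p^i\hat p^j+k\,\hat k^i\hat k^j=\frac{P^iP^j}{\omega}+\frac{\hat s}{\omega}\,d^id^j,\qquad
\mathbf d=\frac{\hat{\mathbf p}-\hat{\mathbf k}}{|\hat{\mathbf p}-\hat{\mathbf k}|}.
\]
A collision changes only $\mathbf d$. Hence $|\Delta\phi|^2=2(\hat s/\omega)^2|\mathbf d\times\mathbf d'|^2$. By Eq.~\eqref{boost},
\[
\mathbf d=\frac{(\mathbf n_\perp,\,n_\parallel/\gamma)}{\sqrt D},\qquad D=1-v^2n_\parallel^2=\frac{4pk}{\omega^2}.
\]
Writing $\mathbf n\times\mathbf n'=\mathbf m\sin\theta$ with $|\mathbf m|=1$, we obtain
\[
|\Delta\phi|^2=\frac{2\hat s^2}{\omega^2}\,\sin^2\theta\;\frac{1-v^2m_\perp^2}{DD'} .
\]

Energy conservation implies $W=\sqrt{g_ag_bg_cg_d}$, so
\begin{equation}
\frac{W}{DD'}\le\frac12\Big(\frac{g_ag_b}{D^2}+\frac{g_cg_d}{D'^2}\Big). \label{amgm}
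\end{equation}
By detailed balance, the two terms contribute equally to Eq.~\eqref{C2}. In the first, we average over the azimuth of $\mathbf n'$ about $\mathbf n$. This replaces $m_\perp^2$ by $(1+n_\parallel^2)/2$. Since $y=zD$, it replaces $1-v^2m_\perp^2$ by $D(1+z)/2$. Also $\hat s^2/\omega^2=\hat s zD$. All factors of $D$ cancel, and $W|\Delta\phi|^2$ is replaced by $4g_ag_b\,q_\perp^2z(1+z)$.

Finally, $\hat s/2pk=2z$, the variable $z$ is uniform under the angular integration, and $\int_0^1z^2(1+z)\,dz=7/12$. Therefore $\mathcal C_2\le\frac76\rho\,Q_*$, and Eq.~\eqref{lower} follows from Eq.~\eqref{trial}.

For optimality, put all scattering into elastic collisions at one angle $\theta_0$, keeping $M_{ab}$ fixed. As $\theta_0\to0$, Eq.~\eqref{amgm} becomes an equality pointwise. Fatou's lemma and the upper bound just proved then give $\mathcal C_2\to\frac76\rho\,Q_*$.
\end{proof}

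The coefficient $12s/35\rho$ is $48/35$ for Boltzmann statistics, $16\pi^2/175\approx0.90$ for a Bose gas of gluons, and $76\pi^2/595\approx1.26$ for a three-flavor quantum plasma. For Boltzmann statistics we will need
\begin{equation}
\langle\hat s\rangle_1=\frac{972}{35},\qquad \langle\hat s^2\rangle_1=\frac{50688}{35}. \label{mom1}
\end{equation}

\medskip
In the second approach, we bound $\eta$ from above. Any additional process lowers $\eta$ in Eq.~\eqref{var}, so it is enough to treat elastic scattering. An overline denotes the average over species with weights $\rho_a/\rho$. We say that the scattering has \emph{Casimir scaling} if
\begin{equation}
M_{ab}(\hat s)=\frac{c_ac_b}{\rho\,\bar c}\,Q(\hat s),\qquad\text{so that}\qquad Q_a=c_aQ. \label{casimir}
\end{equation}
We also put $\kappa=2\,\overline{c^{-1}}-1/\bar c$. For one species, $c=\kappa=1$. For three flavors we take $c_q=1$ and $c_g=9/4$, so that $Q$ refers to a quark. Boltzmann statistics then gives $\bar c=18/13$, $\overline{c^{-1}}=97/117$ and $\kappa=73/78$.

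Let ${\rm E}_m$ be the exponential integrals, and let
\[
u(\omega)=e^\omega{\rm E}_1(\omega)=\int_0^\infty \frac{e^{-\omega t}\,dt}{1+t},\qquad
U(\omega)=\int_0^\infty \frac{t\,e^{-\omega t}\,dt}{1+t}.
\]
We define a second average over $\hat s$ by
\begin{equation}
\frac{368}{33}\langle X\rangle_2=\frac1{57600}\int_0^\infty\! d\omega\,\omega^{11}e^{-\omega}U(\omega)\int_0^1\! dv\,v^2y^2(4+22y+19y^2)\,X(\omega^2y). \label{avg2}
\end{equation}
Its moments are elementary. We have $\int_0^\infty\omega^me^{-\omega}U\,d\omega=(m-1)!/(m+1)$, and $\int_0^1 v^2y^l(4+22y+19y^2)\,dv$ equals $40/7$, $200/63$ and $1472/693$ for $l=0,1,2$. Hence
\begin{equation}
\langle1\rangle_2=1,\qquad\langle\hat s^{-1}\rangle_2=\frac{11}{552},\qquad\langle\hat s^{-2}\rangle_2=\frac{33}{41216}. \label{mom2}
\end{equation}

\begin{theorem}\label{up}
Assume Boltzmann statistics, and let $M_{ab}$ include only elastic scattering. The following hold whatever other processes are present.

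(i) With Casimir scaling,
\begin{equation}
\frac\eta s\le\frac{92}{33}\,\kappa\,T^3\,\Big\langle\frac1Q\Big\rangle_2 . \label{upper}
\end{equation}

(ii) If the $M_{ab}$ do not depend on $\hat s$, then $\eta/s\le2T^3\,\overline{Q_a^{-1}}$. Without other processes, this is an equality for one species, and it is approached by forward scattering in a mixture.
\end{theorem}

\begin{proof}
For functions of a pair, write
\[
[X]=\frac12\sum_{ab}\nu_a\nu_b\int_{\mathbf p,\mathbf k}\frac{e^{-\omega}}{pk}\,X_{ab}(\mathbf p,\mathbf k).
\]
At fixed $(\omega,\mathbf P)$ this measure is uniform in $\mathbf n$. Expand $\Phi=\phi_a(\mathbf p)+\phi_b(\mathbf k)$ in spherical harmonics of $\mathbf n$, as $\Phi=\sum_\ell\Phi_\ell$. The addition theorem gives
\[
\mathcal C_2=\frac12\sum_\ell\big[\hat s\lambda_\ell|\Phi_\ell|^2\big],\qquad \lambda_\ell=\int d\sigma\,\big(1-P_\ell(\cos\theta)\big)\ge0 .
\]
We have $\hat s\lambda_2=6M_{ab}$. Since $1-\cos\theta\ge\frac12\sin^2\theta$, we also have $\hat s\lambda_1\ge2M_{ab}$. Thus
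\begin{equation}
\mathcal C_2\ge\big[M\,(|\Phi_1|^2+3|\Phi_2|^2)\big]. \label{C2low}
\end{equation}

Suppose that a polynomially bounded tensor $\Psi_{ab}(\mathbf p,\mathbf k)=\Psi_{ba}(\mathbf k,\mathbf p)$ contains only the harmonics $\ell=1,2$, and that for every $a$
\begin{equation}
\sum_b\nu_b\int_{\mathbf k}\frac{e^{-k}}k\,\Psi^{ij}_{ab}(\mathbf p,\mathbf k)=p^{\langle i}p^{j\rangle}. \label{div}
\end{equation}
Then $S[\phi]=[\Psi\cdot\Phi]$ for every trial function. Completing the square in Eq.~\eqref{var}, with Eq.~\eqref{C2low}, gives
\begin{equation}
\eta\le\frac1{10}\Big[\frac{|\Psi_1|^2+|\Psi_2|^2/3}{M}\Big]. \label{dual}
\end{equation}
We build $\Psi$ from the tensor
\[
R^{ij}=p^{\langle i}p^{j\rangle}+k^{\langle i}k^{j\rangle}-4p^{\langle i}k^{j\rangle}.
\]
By Eq.~\eqref{boost}, $R$ is the traceless part of $\frac32\hat s\,B^{1/2}(\mathbf n\mathbf n-\frac13)B^{1/2}$, where $B={\rm diag}(1,1,\gamma^2)$. It is therefore a pure $\ell=2$ harmonic.

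(i) Choose
\begin{equation}
\Psi_{ab}=\frac{j_{ab}}{2\rho}\,\hat s\,u(\omega)\,R,\qquad j_{ab}=\frac{c_a+c_b}{\bar c}-\frac{c_ac_b}{\bar c^{\,2}} . \label{current}
\end{equation}
The factor $\hat s$ suppresses low-energy collisions, for which a screened $M$ vanishes. The coefficients satisfy
\[
\sum_b\frac{\rho_b}\rho\,j_{ab}=1,\qquad \sum_{ab}\frac{\rho_a\rho_b}{\rho^2}\,\frac{j_{ab}^2}{c_ac_b}=\frac\kappa{\bar c}.
\]
The average of $\hat sR^{ij}$ over $\hat{\mathbf k}$ is $2pk\,(p^2+\frac43pk)\,\hat p^{\langle i}\hat p^{j\rangle}$. Using $\int_0^\infty k^m{\rm E}_1(p+k)\,dk=m!\,{\rm E}_{m+2}(p)$, we find
\[
\nu_b\int_{\mathbf k}\frac{e^{-k}}k\,\hat s\,u\,R^{ij}=\rho_b\,e^p\big(2p\,{\rm E}_4(p)+8\,{\rm E}_5(p)\big)\,p^{\langle i}p^{j\rangle}=2\rho_b\,p^{\langle i}p^{j\rangle}.
\]
The last step is the recurrence $p\,{\rm E}_4+4\,{\rm E}_5=e^{-p}$. This verifies Eq.~\eqref{div}, and Eq.~\eqref{dual} becomes
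\[
\eta\le\frac{\kappa\rho}{960}\int pk\,dp\,dk\,dz\;e^{-\omega}\,\frac{\hat s^2u^2|R|^2}{Q(\hat s)} .
\]
The measure is $pk\,dp\,dk\,dz=\frac14\omega^3v^2\,d\omega\,dv\,dn_\parallel$. The average of $|R|^2$ over $\mathbf n$ is
\[
\frac{3\hat s^2}{20}\Big(\frac{11}9({\rm tr}\,B)^2-\frac13\,{\rm tr}\,B^2\Big)=\frac{\omega^4}{30}\,(4+22y+19y^2).
\]
Moreover, $(1+t)(1+t')\ge1+t+t'$ implies $u^2\le U$. Comparison with Eq.~\eqref{avg2} gives $\eta\le\frac{368}{33}\kappa\rho\,\langle1/Q\rangle_2$, which is Eq.~\eqref{upper}.

(ii) Let $\phi^*_a=\beta_a\,p^{\langle i}p^{j\rangle}$ with $\beta_a=2/Q_a$. The corresponding $\Phi^*$ has only harmonics $\ell\le2$, with
\[
\Phi^*_1=\tfrac12(\beta_a-\beta_b)\big(p^{\langle i}p^{j\rangle}-k^{\langle i}k^{j\rangle}\big),\qquad \Phi_2^*=\tfrac16(\beta_a+\beta_b)R .
\]
Choose
\[
\Psi=M_{ab}(\Phi_1^*+3\Phi_2^*)=M_{ab}\big(\beta_ap^{\langle i}p^{j\rangle}+\beta_bk^{\langle i}k^{j\rangle}-2(\beta_a+\beta_b)p^{\langle i}k^{j\rangle}\big).
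\]
Only the first term survives the integration over $\hat{\mathbf k}$, so Eq.~\eqref{div} holds. The bracket in Eq.~\eqref{dual} equals $[\Psi\cdot\Phi^*]=S[\phi^*]=80\sum_a\rho_a/Q_a$, which proves the bound. The trial function $\phi^*$ attains it whenever Eq.~\eqref{C2low} is an equality for $\phi^*$. This is so for one species, where $\Phi_1^*=0$, and in the limit $\theta_0\to0$, where $\hat s\lambda_1\to2M_{ab}$.
\end{proof}

Two known results provide checks. For $\lambda\phi^4$ theory, $M=\lambda^2/192\pi$, and part (ii) reproduces the exact Boltzmann value $\eta=1536\pi T^3/\lambda^2$ of Ref.~\cite{DMT}. For a constant isotropic cross section, $M=\sigma\hat s/6$, and Eqs.~\eqref{lower} and \eqref{upper} give
\[
32/27\le\eta\sigma/T\le4/3
\]
for any collinear rates. The known value without radiation, $1.27$~\cite{deGroot}, lies in this interval.

\section{Results}

Unless stated otherwise, we now assume Boltzmann statistics, elastic scattering with Casimir scaling, and arbitrary collinear rates. The two theorems then read
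\begin{equation}
\frac{48}{35\,\bar c}\,\frac{T^3}{\langle Q\rangle_1}\;\le\;\frac\eta s\;\le\;\frac{92}{33}\,\kappa\,T^3\Big\langle\frac1Q\Big\rangle_2 . \label{main}
\end{equation}
Equation~\eqref{mmw} was proposed for an energy-independent $\hat q$. In that case Theorems~\ref{low} and~\ref{up}(ii) settle the range of its coefficient.

\begin{corollary}
If $Q(\hat s)=\hat q$ is constant, then
\[
\frac{48}{35\,\bar c}\le\frac\eta s\,\frac{\hat q}{T^3}\le2\,\overline{c^{-1}},
\]
and neither constant can be improved. The range is $[48/35,\,2]$ for one species. For three flavors and the $\hat q$ of a quark, it is $[104/105,\,194/117]\approx[0.99,\,1.66]$.
\end{corollary}

For three flavors, the value $1.25$ is thus admissible for the quark $\hat q$ used in Ref.~\cite{Karmakar}, provided that the energy dependence is negligible. We next examine that proviso.

Let $\mathcal K(\tau)=d\Gamma_{el}/dq_\perp^2$, at $q_\perp^2=\tau$, be the collision kernel of a fast parton with $c=1$. The premise of Ref.~\cite{MMW} is that thermal partons and jets have the same interaction. We implement it by
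\begin{equation}
\frac{d\sigma_{ab}}{d\tau}=\frac{c_ac_b}{\rho\,\bar c}\,\mathcal K(\tau),\qquad 0<\tau=-\hat t<\hat s, \label{model}
\end{equation}
which reproduces $\mathcal K$ at infinite jet energy. Then
\begin{equation}
Q(\hat s)=\int_0^{\hat s}d\tau\,\tau\Big(1-\frac\tau{\hat s}\Big)\mathcal K(\tau),\qquad
\hat q(E)=\int_0^{6ET}d\tau\,\tau\,\mathcal K(\tau), \label{Qq}
\end{equation}
where the second formula is the definition used in Refs.~\cite{Source,Karmakar}. The spin factor $(\hat s^2+\hat u^2)/2\hat s^2$ lies between $1/2$ and $1$. Including it in Eq.~\eqref{model} would preserve the lower bounds below and at most double the upper bounds.

\begin{theorem}\label{jet}
For every nonincreasing kernel and every $E\ge11T/3$,
\begin{equation}
\frac{48}{35\,\bar c}\;\le\;\frac\eta s\,\frac{\hat q(E)}{T^3}\;\le\;\kappa\Big(\frac{161}{55}+\frac{27}{112}\frac{E^2}{T^2}\Big). \label{jetbound}
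\end{equation}
The lower constant is optimal. The growth with $E^2$ is also necessary: for each $E$ there is a nonincreasing kernel for which the middle quantity is at least $9E^2/(88\,\bar c\,T^2)$.
\end{theorem}

\begin{proof}
Put $L=6E\ge22$. For the step kernel equal to $1$ on $\tau<\tau_0$ and $0$ elsewhere,
\[
\hat q(E)=\tfrac12\min(\tau_0,L)^2,\qquad Q(\hat s)=\tfrac12\tau_0^2\,m(\hat s/\tau_0),
\]
where $m(x)=x^2/3$ for $x\le1$ and $m(x)=1-2/(3x)$ for $x\ge1$.

We have $Q\le\min(\tau_0^2/2,\,\hat s^2/6)$, and Eq.~\eqref{mom1} gives $\langle\hat s^2\rangle_1/6<242\le L^2/2$. Hence $\langle Q\rangle_1\le\hat q(E)$. We also have $Q(\hat s)\ge\hat q(E)\,m(\hat s/L)$. For $\tau_0\le L$ this holds because $m$ increases, and for $\tau_0\ge L$ because $Q$ is nondecreasing in $\tau_0$. Both inequalities are linear in the kernel. They therefore extend to positive superpositions of steps, that is, to all nonincreasing kernels.

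Next, $1/m(x)\le21/20+3/x^2$. This is clear for $x\le1$. For $t=1/x\le1$ it amounts to $\frac1{20}-\frac7{10}t+3t^2-2t^3\ge0$, and the minimum of this cubic on $[0,1]$, at $t\approx0.135$, exceeds $0.005$. Equations~\eqref{main} and \eqref{mom2} now give Eq.~\eqref{jetbound}.

As $\tau_0\to0$ at fixed $\hat q(E)$, the scattering becomes forward and $Q\to\hat q(E)$. With instantaneous splitting, the lower constant is then approached as in Theorem~\ref{low}. For $\tau_0=L$ we have $\hat q(E)=18E^2$ and $\langle Q\rangle_1\le\langle\hat s^2\rangle_1/6$. The lower bound in Eq.~\eqref{main} then gives the last claim.
\end{proof}

At $E=10\,T$, two such media with the same $\hat q(E)$ can differ in viscosity by more than a factor of seven. The shape of the kernel is therefore essential.

The DREENA kernel, Eq.~(12) of Ref.~\cite{Karmakar}, is
\begin{equation}
\mathcal K(\tau)=\frac{A}{(\tau+\mu_E^2)(\tau+\mu_M^2)},\qquad A=\tfrac43\,\alpha\,T\,(\mu_E^2-\mu_M^2), \label{dreena}
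\end{equation}
where $\mu_E$ and $\mu_M$ are the electric and magnetic screening masses. Define
\[
h(x)=\Big(1+\frac2x\Big)\ln(1+x)-2,\qquad H(w)=\sqrt w\,\ln\frac{\sqrt w+1}{\sqrt w-1}-2 .
\]

\begin{theorem}\label{band}
Let $\bar\mu^2=(\mu_E^2+\mu_M^2)/2$, and put
\[
x_0=\frac{972}{35}\frac{T^2}{\mu_E\mu_M},\qquad w_0=1+\frac{11}{138}\frac{\bar\mu^2}{T^2}+\frac{33}{10304}\frac{\bar\mu^4}{T^4}.
\]
If $x_0\ge7/2$, the three-flavor plasma with the kernel \eqref{dreena} satisfies
\begin{equation}
\frac{104}{105}\,\frac{T^3}{A\,h(x_0)}\;\le\;\frac\eta s\;\le\;\frac{73}{78}\cdot\frac{92}{33}\,\frac{T^3}{A\,H(w_0)} . \label{bandeq}
\end{equation}
\end{theorem}

\begin{proof}
The denominator in Eq.~\eqref{dreena} lies between $(\tau+\mu_E\mu_M)^2$ and $(\tau+\bar\mu^2)^2$. Integration in Eq.~\eqref{Qq} gives
\[
A\,h(\hat s/\bar\mu^2)\le Q(\hat s)\le A\,h(\hat s/\mu_E\mu_M).
\]

For the lower bound, note that $(x^3h'')'=x^2(1-x)/(1+x)^3$ and that $x^3h''$ vanishes at $x=0$. So $h$ is first convex and then concave. The intercept of its tangent at $x$ is
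\[
I(x)=h-xh'=\Big(1+\frac4x\Big)\ln(1+x)-4+\frac x{1+x}.
\]
It satisfies $I(0)=0$, $I'=-xh''$ and $I(7/2)=\frac{15}7\ln\frac92-\frac{29}9>0$. Hence every $x_0\ge7/2$ lies in the concave region and has $I(x_0)>0$. The tangent at $x_0$ lies above $h$ on the concave region and at the origin, and so also on the convex region. Since $x_0=\langle\hat s\rangle_1/\mu_E\mu_M$, averaging the tangent gives $\langle Q\rangle_1\le A\,h(x_0)$.

For the upper bound, $h(x)=H(w)$ with $w=(1+2/x)^2$, and $H(w)=2\int_0^1t^2\,dt/(w-t^2)$. The Cauchy--Schwarz inequality gives $HH''\ge2H'^2$, so $1/H$ is concave. For $x=\hat s/\bar\mu^2$, Eq.~\eqref{mom2} gives $\langle w\rangle_2=w_0$. Jensen's inequality then yields $\langle1/Q\rangle_2\le1/(A\,H(w_0))$. Inserting both estimates in Eq.~\eqref{main} completes the proof.
\end{proof}

In Table~\ref{tab} we evaluate Eq.~\eqref{bandeq} with the three-flavor parameters of Ref.~\cite{Karmakar}:
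\[
\alpha(t)=\frac{4\pi}{9\ln(t/\Lambda^2)},\quad \Lambda=0.2\ {\rm GeV},\quad \mu_E^2=6\pi\alpha(\mu_E^2)T^2,\quad \mu_M=0.6\,\mu_E .
\]
The condition $x_0\ge7/2$ holds for $T\ge0.15$ GeV. The coupling in the kernel is $\alpha=\alpha(ET)$. We take $E=3$ GeV, which gives the largest coupling in the range used in Ref.~\cite{Karmakar}.

\begin{table}[h]
\centering
\begin{tabular}{cccccc}
\hline
$T$ (GeV) & $\mu_E^2/T^2$ & $\alpha$ & $1.25\,T^3/\hat q(E)$ & Eq.~\eqref{bandeq} & $\alpha_*$\\
\hline
0.2 & 10.98 & 0.516 & 0.13--0.15 & 0.47--0.91 & 1.58\\
0.3 & 8.81 & 0.448 & 0.20--0.24 & 0.55--1.08 & 1.02\\
0.4 & 7.68 & 0.411 & 0.26--0.33 & 0.61--1.21 & 0.77\\
0.5 & 6.97 & 0.385 & 0.31--0.42 & 0.66--1.32 & 0.62\\
\hline
\end{tabular}
\caption{$\eta/s$ from the DREENA kernel. The fourth column is the estimate of Refs.~\cite{Source,Karmakar}, evaluated from their formulas for $3\le E\le10$ GeV. The fifth gives our bounds, rounded outward. The last is the coupling at which our lower bound would reach the top of the fourth column.}\label{tab}
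\end{table}

The bounds are about a factor of two apart, without any input on the radiation rates. The lower one exceeds the top of the earlier band by a factor between $1.6$ and $3.1$. The main reason is visible in Eq.~\eqref{Qq}. The jet parameter $\hat q(E)$ counts transfers up to $\tau=6ET$, whereas thermal pairs have $\langle\hat s\rangle_1\approx28\,T^2$ and feel only the softer part of the kernel.

The choice of coupling for thermal partons is a model uncertainty, and both bounds scale as $1/\alpha$. The lower bound holds for any running coupling that nowhere exceeds $\alpha$. Evaluating $\alpha(ET)$ at the thermal energy $E=3T$ gives $1.27$, $0.73$, $0.56$ and $0.48$ in the four rows, each still below $\alpha_*$.

Quantum statistics changes the lower bound little. With the quantum $\rho_a$ in Eq.~\eqref{model}, we have $\bar c=27/17$, and the color-weighted mean momentum is $7\zeta(3)T/2\zeta(2)$. Theorem~\ref{low} then gives the same formula, with $104/105$ replaced by $0.794$ and $972/35$ by $20.2$. At $T=0.3$ GeV this yields $\eta/s\ge0.59$.

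\section{Summary}

We have replaced the estimate $\eta/s\approx1.25\,T^3/\hat q$ by two-sided bounds that hold at all scattering angles and for all collinear splitting rates. They give the exact range of the coefficient when $\hat q$ is energy independent. Otherwise, a single value of $\hat q(E)$ gives an optimal lower bound, but leaves an uncertainty of order $(E/T)^2$. The full DREENA kernel determines $\eta/s$ to about a factor of two for $0.2\le T\le0.5$ GeV.

These are theorems about kinetic theory, not about full QCD. They assume massless partons, and cross sections that depend only on $\hat s$ and $\theta$. The upper bounds are proved only for Boltzmann statistics. Table~\ref{tab} also assumes Eq.~\eqref{model}. Further binary channels would enter the lower bound through $M_{ab}$, while wide-angle radiation is covered only by the upper bound.

Within this setting, the DREENA kernel does not produce the small viscosities of Refs.~\cite{Source,Karmakar}, and so does not explain their agreement with the low-$p_\perp$ analyses. If $\eta/s$ is indeed that small, thermal partons must relax through more than this kernel and collinear radiation, or the picture of massless quasiparticles must fail. The lower bound thus gives a quantitative test of whether jets and the bulk share the same interaction.

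\end{document}
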